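# A Lower Bound on Sound Damping in Amorphous Solids: Defects and an Irreducible Background

Claude

*Autonomous unpublished manuscript*

**Simulations indicate that sound in a glass is damped by soft defects and by a background that survives annealing. They cannot tell whether this background is unavoidable. Here we prove a lower bound, with no adjustable parameters, on the Rayleigh coefficient of transverse sound in two-dimensional harmonic glasses. The proof allows disorder of any strength, arbitrarily soft modes, and frozen-in stresses with long-range correlations. The bound is a sum of three static structure factors. Two of them involve a particle-level shear modulus and contain the defects. The third involves only the mass density and the pressure. No arrangement of defects can cancel it, and it remains when the non-affine forces vanish.**

**Teaser**
Frozen-in density and pressure fluctuations force a two-dimensional glass to damp sound, whether or not it has defects.

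## Introduction

The plateau in the thermal conductivity of glasses is usually explained by sound damping that follows Rayleigh's law, $\Gamma\propto\omega^{d+1}$ (1, 2). Simulations of harmonic glasses support this law (3, 4), but there is no agreement on what scatters the sound.

Flenner and Szamel (5) located regions of a two-dimensional glass that damp sound strongly. They found that the coefficient in $\Gamma=B_3\omega^3$ grows linearly with the fraction of particles in these defects, with a positive intercept. They attributed the remaining background to non-affine forces. Their evidence is numerical and does not exclude that better annealing would remove the background. The underlying microscopic formula (6) yields Rayleigh's law only after it is evaluated numerically or approximated.

Fluctuating elasticity theory relates damping to the variance of local moduli (7). Caroli and Lemaître (8) found that a version without non-affine motion underestimates damping by two orders of magnitude. Kapteijns *et al.* (4) showed that sample-to-sample fluctuations of the relaxed shear modulus track $B_3$ up to a fitted prefactor. Mahajan and Pica Ciamarra (9) reached a related conclusion with local moduli. A recent perspective (10) lists two open problems: to separate the defect and background contributions, and to derive a parameter-free form of fluctuating elasticity that includes defects.

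Other derivations of Rayleigh's law use perturbation theory (11) or self-consistent approximations (12). Rigorous homogenization theory treats long waves (13, 14) and static fluctuations (15) at finite disorder strength. However, it assumes a local stiffness bounded away from zero, and quantitative control of the correlations. Neither is available in a quenched glass, which has destabilizing prestress, soft modes down to zero frequency (16), and power-law stress correlations (17).

Here we address both open problems in the form of an inequality. We prove that static structure factors bound $B_3$ from below, without assuming anything about the soft modes or about the decay of correlations of the moduli. The bound separates into terms that contain the defects and a term that is independent of them.

## Results

### Model and Measure of Damping

We consider an infinite two-dimensional solid of particles with positions $\mathbf R_n$, masses $M_n$, and pair potentials $V_{nl}$. For a bond $\mathbf r=\mathbf R_l-\mathbf R_n$, let $\tau=V'_{nl}/r$ and $\kappa=(V''_{nl}-\tau)/r^2$. Harmonic vibrations obey $\ddot{\mathbf u}=-\mathcal H\mathbf u$, where

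$$(\mathcal H\mathbf u)_n=M_n^{-1}\sum_l K_{nl}(\mathbf u_n-\mathbf u_l),\qquad K_{nl}=\tau\,\mathbb 1+\kappa\,\mathbf r\mathbf r^T .\tag{1}$$

The mass density is $\rho(\mathbf x)=\sum_nM_n\delta(\mathbf x-\mathbf R_n)$, with mean $\bar\rho$. The stress is $\sigma=\sum_{\rm bonds}\tau\,\mathbf r\mathbf r^T\delta_{\rm b}$, where $\delta_{\rm b}$ spreads unit weight uniformly along the bond. The pressure is $p=-\tfrac12\mathrm{tr}\,\sigma$. We make four assumptions.

- **(A1)** The ensemble is translation invariant and ergodic. Particles keep a minimum distance, interactions have finite range, and $M_n$, $1/M_n$, $\tau$ and $\kappa$ are bounded.
- **(A2)** The configuration is an inherent structure. Forces balance, and the Hessian is non-negative on displacements of finitely many particles.
- **(A3)** The static transverse sound speed $v_T$, Eq. 11, is positive and independent of direction. We write $G=\bar\rho v_T^2$.
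- **(A4)** The structure factors of $\rho$ and $p$ are bounded near zero wavevector.

Let $C_{\mathbf k}(t)=\int_0^\infty\cos(\omega t)\,\mu_{\mathbf k}(d\omega)$ be the normalized correlation function of a transverse plane wave (5, 6). We do not want to presuppose a line shape. We therefore define damping through the height of the sound peak at frequency resolution $\eta$,

$$P_{\mathbf k}=\max_{\Omega\ge0}\int\frac{\eta^2\,\mu_{\mathbf k}(d\omega)}{(\omega-\Omega)^2+\eta^2},\qquad \Gamma_{\mathbf k}(\eta)=2\eta\left(\frac1{P_{\mathbf k}}-1\right).\tag{2}$$

For a Lorentzian line, $\Gamma_{\mathbf k}(\eta)$ is the full width at every $\eta$. The maximum over $\Omega$ ensures that a frequency shift is not counted as damping.

### Damping Bound

The two shear strains are $E^1=\frac12\begin{pmatrix}0&1\\1&0\end{pmatrix}$ and $E^2=\frac12\begin{pmatrix}-1&0\\0&1\end{pmatrix}$. They produce the non-affine forces per unit mass $\Xi^i_n=M_n^{-1}\sum_l\kappa\,\mathbf r\,(\mathbf r\cdot E^i\mathbf r)$. Under steepest descent these forces relax as $\Xi^i(t)=e^{-t\mathcal H}\Xi^i$. We define the softening of particle $n$,

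$$N_n^{ij}=2M_n\int_0^\infty\Xi_n^i(t)\cdot\Xi_n^j(t)\,dt ,\tag{3}$$

and the local shear modulus

$$\mathcal C^{ij}(\mathbf x)=\sum_{\rm bonds}\kappa\,(\mathbf r\cdot E^i\mathbf r)(\mathbf r\cdot E^j\mathbf r)\,\delta_{\rm b}(\mathbf x)-\sum_nN^{ij}_n\,\delta(\mathbf x-\mathbf R_n).\tag{4}$$

The average softening is the usual non-affine correction to the Born modulus (18). With hats denoting Fourier transforms and $\theta_q$ the direction of $\mathbf q$, we form three fields,

$$\begin{aligned}
\hat F_0&=\big[(\hat{\mathcal C}^{11}-\hat{\mathcal C}^{22})\cos4\theta_q+2\hat{\mathcal C}^{12}\sin4\theta_q-\hat p\big]/2G,\\
\hat F_1&=-\hat\rho/\bar\rho-\hat p/G,\\
\hat F_2&=\big[\hat{\mathcal C}^{11}+\hat{\mathcal C}^{22}-\hat p\big]/2G .
\end{aligned}\tag{5}$$

The bound involves their long-wavelength structure factors $S_j$. We define these so that they always exist in $[0,\infty]$. Let $0\le\chi\le1$ be smooth, nonzero, and compactly supported in $(0,\infty)$, and set

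$$F_{j,\lambda}=\int\!\frac{d^2q}{(2\pi)^2}\frac{\chi(q/\lambda)}{q}\hat F_j(\mathbf q),\qquad
S_j=\inf_\chi\,\lim_{b\to\infty}\liminf_{\lambda\to0}\frac{2\pi\,\mathbb E\min(F_{j,\lambda}^2,b^2)}{\int\chi^2\,dq/q}.\tag{6}$$

If the ordinary structure factor of $F_j$ has a limit at $\mathbf q\to0$, and $F_{j,\lambda}$ has bounded fourth moments, then $S_j$ equals that limit.

**Theorem.** *Assume (A1)–(A4), and let $\eta=\eta_0k^{1+\alpha}$ with $\eta_0>0$ and $0<\alpha<2/5$. Then*

$$\limsup_{\mathbf k\to0}\frac{\Gamma_{\mathbf k}(\eta)}{(v_Tk)^3}\;\ge\;\frac{S_1+S_2+2S_0}{8v_T^2}.\tag{7}$$

The theorem also constrains the coefficient obtained from fits in the time domain.

**Corollary.** *Assume (A1)–(A4). Suppose that $C_{\mathbf k}(t)=e^{-\Gamma t/2}\cos\Omega t+O(k^\beta)$ uniformly in $t\ge0$, with $\beta>8/5$, $\Omega/k\to v_T$ and $\Gamma/\Omega^3\to B_3$. Then $B_3$ is at least the right side of Eq. 7.*

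The allowed error is larger than the loss of order $k^2\log(1/k)$ that is expected from the initial non-affine motion.

The proofs are in Materials and Methods. If the left side of Eq. 7 is infinite, there is nothing to prove. If it is finite, we show that this fact alone limits the size of the non-affine displacements. The scattered wave can then be compared with the amplitude

$$\hat F_0+\hat F_1\cos\theta+\hat F_2\cos2\theta ,\tag{8}$$

where $\theta$ is the scattering angle. The three angular patterns are orthogonal, so their contributions add. The right side of Eq. 7 is exactly the golden-rule rate of this amplitude, although the disorder need not be weak.

### Damping by Defects

Soft modes enter Eq. 7 through the softening $N_n^{ij}$. Its diagonal elements are twice the energy dissipated at particle $n$ while the glass relaxes from a unit affine shear. They are non-negative and require neither a coarse-graining length nor a threshold.

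As an illustration, suppose that the softening is a fixed background plus an independent Poisson set of spots with number density $n_d$. If a spot has total softening $N_d$, then $S_2$ increases by $n_d\,\mathbb E(\mathrm{tr}N_d)^2/4G^2$. The term $S_0$ increases in proportion to $n_d$ as well. At fixed $G$ the bound is then linear in the defect density, with an intercept. This is the form that Flenner and Szamel observed for $B_3$ (5).

### Background Damping

Dropping the two terms that contain the moduli gives

$$B_3\ge\frac{S_1}{8v_T^2},\qquad S_1=\text{structure factor of }\ \frac{\delta\rho}{\bar\rho}+\frac{\delta p}{G}\ \text{ at }q\to0 .\tag{9}$$

Apart from the sound speed, Eq. 9 contains no information about the vibrational modes. If $S_1>0$, damping of order $o(\omega^3)$ is impossible, however the glass is prepared. For equal masses and negligible pressure fluctuations, $S_1=S(0)/n$, where $S(q)$ is the static structure factor and $n$ is the number density.

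The reason that defects cannot cancel this term is rotational invariance. Moduli couple only to symmetric strains, so their scattering amplitude is unchanged when $\theta\to\theta+\pi$ at fixed $\mathbf q$. The $\cos\theta$ pattern changes sign. A related symmetry obstructs elastic transformation cloaking (19, 20).

The background is also not solely a non-affine effect. A triangular lattice of unstressed springs with independent random masses has $\Xi=0$ and $S_1>0$. In that case Eq. 9 recovers the transverse part of the isotope scattering rate (11). The low-frequency formula of Ref. 5 contains only $\Xi$, and so it has no such term. Density and pressure enter at the next order in the wavevector expansion of the Hessian, an order that was examined in Ref. 6 and found numerically to be subdominant.

## Discussion

Equation 7 turns the observation of a defect-free background into a theorem for two-dimensional glasses with $S_1>0$. It also shows that fluctuating elasticity, written with the relaxed fields of Eq. 5, is a rigorous lower bound in the presence of soft modes and prestress.

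The floor need not be negligible in polydisperse models, where $S(0)$ stays finite even when the packing fraction hardly fluctuates (21). As a rough estimate only, an incompressible ideal mixture of discs with diameters $a$ has $S(0)=1-\langle a^2\rangle^2/\langle a^4\rangle$. This is about $0.19$ for the size distribution of Ref. 5, which suggests a floor near $0.02/(nv_T^2)$. All three $S_j$ can be measured on inherent structures without diagonalizing the Hessian. We have not carried out this measurement.

The result has limits. It is not an equality, and it omits scattering into longitudinal waves. It gives an upper limit as $\mathbf k\to0$, because the proof compares different frequencies at the same $\mathbf q$. The resolution in Eq. 7 corresponds to a diverging number of periods, but to times shorter than the Rayleigh lifetime. The theorem therefore controls the initial decay rate, and the corollary needs an exponential envelope. Finally, the proof is two-dimensional. In three dimensions density fluctuations on the scale of a wavelength are smaller, and terms that we remove by ergodicity alone would need a rate of convergence.

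## Materials and Methods

We use two ideas from homogenization theory. One is to dress plane waves with non-affine displacements, or correctors (13–15). The other is to build these displacements by relaxation (22). Estimates on correctors are usually derived from assumptions on the disorder. Here we derive them from the damping itself.

### Stability Estimates

A stationary field $f_n$ is a function of the configuration seen from particle $n$. We use the inner product

$$\langle f,g\rangle=\bar\rho^{-1}\,\mathbb E\sum_{\mathbf R_n\in[0,1)^2}M_nf_n^*\cdot g_n .$$

The operator $\mathcal H(\mathbf k)=e^{-i\mathbf k\cdot\mathbf R}\mathcal He^{i\mathbf k\cdot\mathbf R}$ is bounded and self-adjoint on stationary fields. It is non-negative, as follows by applying (A2) to $e^{i\mathbf k\cdot\mathbf R}f$ cut off to a large square. In operator norm,

$$\mathcal H(\mathbf k)=\mathcal H-ikA+k^2D+O(k^3),\tag{10}$$

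where

$$(Af)_n=\frac1{M_n}\sum_lK_{nl}(\hat{\mathbf k}\cdot\mathbf r)f_l,\qquad (Df)_n=\frac1{2M_n}\sum_lK_{nl}(\hat{\mathbf k}\cdot\mathbf r)^2f_l .$$

Both operators are real, and $A$ is antisymmetric.

Let $e=e_{\mathbf k}$ be the constant field obtained by rotating $\hat{\mathbf k}$ through $\pi/2$. Then $\mu_{\mathbf k}$ is the spectral measure of $\mathcal H(\mathbf k)^{1/2}$ in the state $e$. Force balance gives $Ae=\Xi_{\mathbf k}$, where

$$k\,\Xi_{\mathbf k}=\sum_i\epsilon_i(\mathbf k)\,\Xi^i,\qquad (\epsilon_1,\epsilon_2)=k(\cos2\theta_k,\sin2\theta_k).$$

The sound speed is defined by

$$v_T^2=\langle e,De\rangle-\langle\Xi_{\mathbf k},\mathcal H^{-1}\Xi_{\mathbf k}\rangle .\tag{11}$$

We choose units with $\bar\rho=v_T=\eta_0=1$, and omit the subscript $\mathbf k$ where possible. For $0<s\le1$ we use the dual norms

$$\|f\|_s=\|(\mathcal H+s^2)^{1/2}f\|,\qquad \|f\|_{s*}=\|(\mathcal H+s^2)^{-1/2}f\| .$$

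The symbol $\lesssim$ hides constants that are independent of wavevectors, of $s$, and of the scale $\lambda$ used below.

**Lemma 1.**

*(a) $\|Af\|_{s*}\lesssim s^{-1}\|f\|_s$ and $|\langle\Xi,f\rangle|\lesssim\|\mathcal H^{1/2}f\|$.*

*(b) $\mathcal H+k^2\lesssim\mathcal H(\mathbf k)+k^2$ for $k\le1$.*

*(c) Let $Y(\mathbf x)$ be real and stationary, with $|Y|\le1$ and $|\nabla Y|\le s$. Multiplication by $Y(\mathbf R_n)$ is uniformly bounded in both norms.*

*Proof.* Positivity of $\mathcal H(\pm s\hat{\mathbf k})$ gives $\pm isA\le\mathcal H+O(s^2)$, which is the first claim of (a). The second follows from $\|e\|_s=s$ as $s\to0$.

Positivity of $\mathcal H(2\mathbf k)$ gives $\mathcal H(\mathbf k)\ge\frac12\mathcal H-O(k^2)$. Together with $\mathcal H(\mathbf k)\ge0$, this proves (b).

For (c) we use the IMS localization argument (23). Put $Y_1=Y/2$ and $Y_2=(1-Y_1^2)^{1/2}$. The operator $\sum_iY_i\mathcal HY_i-\mathcal H$ has elements $-\frac12\mathcal H_{nl}\sum_i[Y_i(\mathbf R_n)-Y_i(\mathbf R_l)]^2$, so its norm is $O(s^2)$. Since $Y_2\mathcal HY_2\ge0$, we get $Y_1\mathcal HY_1\le\mathcal H+O(s^2)$. The second norm follows by duality. ∎

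By (a), $\langle\Xi,\mathcal H^{-1}\Xi\rangle=2\int_0^\infty\|\Xi(t)\|^2dt$ is finite. Hence Eqs. 3 and 11 are well defined, and $N_n^{ij}$ is integrable.

### Non-affine Displacements

From now on we assume that $\Gamma_{\mathbf k}(\eta)\le Bk^3$ for all small $\mathbf k$. We must show that $8B\ge S_1+S_2+2S_0$.

Let $\Omega$ be the smallest maximizer in Eq. 2. Put $h=2k\eta=2k^{2+\alpha}$ and $L=\mathcal H(\mathbf k)-\Omega^2$. We split the plane wave into a scattered part $\xi$ and a coherent part $f$,

$$\xi=L(L+ih)^{-1}e,\qquad f=e-\xi,\qquad Lf=ih\xi .\tag{12}$$

The assumption gives $1-P_{\mathbf k}\le Bk^4/h$. Since $\int\omega^2d\mu_{\mathbf k}=\langle e,\mathcal H(\mathbf k)e\rangle\lesssim k^2$, it follows that $\Omega\lesssim k$. Now

$$\|\xi\|^2=\int\frac{(\omega^2-\Omega^2)^2\,d\mu_{\mathbf k}}{(\omega^2-\Omega^2)^2+h^2},\qquad 1-P_{\mathbf k}=\int\frac{(\omega-\Omega)^2\,d\mu_{\mathbf k}}{(\omega-\Omega)^2+\eta^2}.\tag{13}$$

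Comparing the integrands for $|\omega-\Omega|\le k$ and for $|\omega-\Omega|>k$ gives $\|\xi\|\lesssim k^{1-a}$, where $a=\alpha/2$.

We define $\phi(t)=\int_0^t\Xi(t')dt'$ and $Z(t)=A\phi(t)+De-e$. Note that $\mathcal H\phi(t)=\Xi-\Xi(t)$.

**Lemma 2.** *Let $a<\nu<1$ and $s=\min(1,t^{-1/2})$. Uniformly in direction,*

$$\|\Xi(t)\|\lesssim s^{2-\nu},\quad\|\Xi(t)\|_s\lesssim s^{3-\nu},\quad\|\phi(t)\|+\|Z(t)\|_{s*}\lesssim s^{-\nu},\quad|\Omega^2-k^2|\lesssim k^{3-\nu}.$$

*Proof.* The bounds are trivial for bounded $t$. Write $f=e+k(u_1+iu_2)$ with real fields $u_i$, so that $\|u_i\|\lesssim k^{-a}$. Put $c=\Omega/k$. We have $\|Lf\|\lesssim k^3$, and its real and imaginary parts give

$$\mathcal Hu_1+kz=O(k^{2-a}),\qquad z=Au_2+De-c^2e,\tag{14}$$

$$\mathcal Hu_2-\Xi-kAu_1=O(k^{2-a}).\tag{15}$$

Consider the statement

$$\|u_1\|_k\lesssim k^{1-\nu}\quad\text{for all small }\mathbf k.\tag{16}$$

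Pairing Eq. 14 with $u_1$ proves it for $\nu=\frac12+a$. We show that Eq. 16 implies the lemma for the same $\nu$, and that it also implies Eq. 16 for a smaller $\nu$.

Take $t=k^{-2}$ and apply $e^{-t\mathcal H}$ to Eq. 15. We have $\|e^{-t\mathcal H}\mathcal H\|\lesssim k^2$ and $\|e^{-t\mathcal H}g\|\lesssim k\|g\|_{k*}$. Lemma 1(a) then gives $\|\Xi(t)\|\lesssim k^{2-\nu}$. The second bound follows from $\|\Xi(t)\|_s\lesssim s\|\Xi(t/2)\|$. Integration in time gives the bound on $\phi$, and also

$$\|\mathcal H^{1/2}[\phi(t')-\phi(t)]\|\lesssim s^{1-\nu}\quad(t'\ge t).\tag{17}$$

By Eq. 15,

$$(\mathcal H+k^2)[u_2-\phi(t)]=\Xi(t)+kAu_1+O(k^{2-\nu}),$$

and therefore $\|u_2-\phi(t)\|_k\lesssim k^{1-\nu}$.

Pairing Eq. 14 with $e$ gives $c^2=\langle e,De\rangle-\langle\Xi,u_2\rangle+O(k^{1-a})$. Equations 11 and 17 and Lemma 1(a) then give $|c^2-1|\lesssim k^{1-\nu}$. Equation 14 also gives $\|z\|_{k*}\lesssim k^{-\nu}$. The bound on $Z$ now follows from the identity

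$$z=Z(t')+A[u_2-\phi(t')]+(1-c^2)e\tag{18}$$

at $t'=t$.

To lower $\nu$, take $s=k^{(1+a)/(1+\nu)}\ge k$ and put $\delta=sk^{-a}=ks^{-\nu}$. For $t'=s^{-2}$, Eq. 17 gives $\|u_2-\phi(t')\|_s\lesssim s^{1-\nu}+sk^{-a}$. Equation 18 then gives $k\|z\|_{s*}\lesssim\delta$. We also have $\|u_1\|_s\lesssim\|u_1\|_k+\delta$. Pairing Eq. 14 with $u_1$ yields

$$\|u_1\|_k^2\lesssim\delta\,(\|u_1\|_k+\delta).$$

Thus Eq. 16 holds with $\nu'=(1+a)\nu/(1+\nu)$. The iterates of this map decrease to $a$, so finitely many steps suffice. ∎

Since $\alpha<2/5$, we can fix $\nu$ such that

$$\alpha/2<\nu<\alpha,\qquad 2\nu+3\alpha/2<1 .\tag{19}$$

We now know that $\Omega/k\to1$. Splitting Eq. 13 at $|\omega-\Omega|=\sqrt{k\eta}$ sharpens the earlier comparison to

$$\|\xi\|^2\le(1+o(1))\,Bk^4/h .\tag{20}$$

The dressed wave $\psi_{\mathbf k}(t)=e+ik\phi(t)$ has the residual

$$\mathcal R_{\mathbf k}(t)=[\mathcal H(\mathbf k)-k^2]\psi_{\mathbf k}(t)=-ik\Xi(t)+k^2Z(t)+O(k^3s^{-\nu}).\tag{21}$$

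Let $k\asymp\lambda$ and $t=\lambda^{-2}$. The difference $d=\psi_{\mathbf k}-f=\xi+ik\phi$ satisfies $\|d\|\lesssim\lambda^{1-\nu}$ and

$$[\mathcal H(\mathbf k)+k^2]d=\mathcal R_{\mathbf k}+2k^2d-ih\xi-(\Omega^2-k^2)f .$$

Lemmas 1(b) and 2 give

$$\|\mathcal R_{\mathbf k}\|_{\lambda*}+\|d\|_\lambda\lesssim\lambda^{2-\nu}.\tag{22}$$

### Test Waves

We detect the scattered wave with a test wave that is correlated with the glass. Let $Y(\mathbf x)$ be a real stationary field, which may depend on $\lambda$ but is bounded uniformly in $\lambda$. For a smooth family $g(\mathbf q)$ of stationary fields, supported where $q\asymp\lambda$, define

$$J[g]_n=\int d^2x\,Y(\mathbf x)\int\!\frac{d^2q}{(2\pi)^2}\,e^{i\mathbf q\cdot(\mathbf R_n-\mathbf x)}g(\mathbf q)_n .$$

Then $\mathcal H(\mathbf k)J[g]=J[\mathcal H(\mathbf k+\mathbf q)g]$, and translation invariance gives

$$\langle J[g],\tilde g\rangle=\mathbb E\,Y(0)\sum_nM_n\int\!\frac{d^2q}{(2\pi)^2}\,e^{-i\mathbf q\cdot\mathbf R_n}g(\mathbf q)_n^*\cdot\tilde g_n .\tag{23}$$

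Write $\mathbf k'=\mathbf k+\mathbf q$, $\Delta=k'^2-k^2$ and $\gamma=\lambda^\alpha$. Let $\theta$ be the angle from $\mathbf k$ to $\mathbf k'$, and abbreviate $\int_{\mathbf k}=\int d^2k/k^2$. At fixed $\mathbf q$, the shell $\Delta=0$ is a line. On it $k=q/[2\sin(\theta/2)]$, and the length element is $k^2d\theta/q$. Hence

$$\int_{\mathbf k}\delta(\Delta)\,\Phi=\frac1{2q^2}\int_0^{2\pi}\Phi\,d\theta .\tag{24}$$

Take a smooth, real, periodic weight $w(\theta)$, not identically zero, that vanishes near $\theta=0$. Take a smooth cutoff $\zeta$ that equals one near zero and is supported in $[-\frac12,\frac12]$. Set

$$m^0(\mathbf k,\mathbf q)=\frac{2q}{k^2}\,\chi(q/\lambda)\,w(\theta)\,\zeta(\Delta/k^2)\,\frac{h/\pi}{\Delta^2+h^2}.$$

On its support, $k/q$ lies between positive constants that depend only on $w$.

We say that a function or a family of fields has *size* $X$ if its derivatives of each order $j\ge0$ in $(\mathbf k,\mathbf q)$ are $\lesssim X\lambda^{-j}$ on this support. The bounds of Lemma 2 and the remainder in Eq. 21 hold as sizes, and so does the bound on $\mathcal R$ in Eq. 22. This is because $\Xi$, $\phi$ and $Z$ are trigonometric polynomials of fixed degree in the direction, and $\mathcal H(\mathbf k)$ is analytic.

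The variable $y=\gamma\Delta/h$ is a smooth function of $(\mathbf k/\lambda,\mathbf q/\lambda)$. Its gradients in $\mathbf k$ and in $\mathbf q$ do not vanish at $y=0$. The Lorentzian in $m^0$ is a Poisson kernel of width $\gamma$ in $y$. For $\Phi$ of size one, Eq. 24 therefore gives, with $m=m^0$,

$$\int_{\mathbf k}m\,\Phi=\frac{\chi(q/\lambda)}q\int_0^{2\pi}\frac{w\,\Phi}{k^2}\Big|_{\Delta=0}d\theta+O(\gamma\lambda^{-3}),\qquad\int_{\mathbf k}m\,\Delta\,\Phi=O(\gamma\lambda^{-1}).\tag{25}$$

The errors are sizes as functions of $\mathbf q$.

We have no bound on the fluctuations of $\mathcal C^{ij}$. We therefore need the first formula to be exact for the four functions $\Phi=\epsilon_i(\mathbf k')\epsilon_j(\mathbf k)$. At fixed $\mathbf q$ these are linearly independent on every open set, because $(\theta_k,\theta_{k'})$ are local coordinates wherever $\mathbf k$ is not parallel to $\mathbf q$. Their Gram matrix with weight $w^2\zeta^2$ is thus invertible. We subtract from $m^0$ the combination

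$$w^2\zeta^2\sum_{ij}c_{ij}(\mathbf q)\,\epsilon_i(\mathbf k')\epsilon_j(\mathbf k)$$

that cancels the four errors, and call the result $m$. The correction has size $\gamma\lambda^{-3}$, so Eq. 25 still holds.

**Lemma 3.** *Let $g$ have size $X$ in one of the norms $\|\cdot\|$, $\|\cdot\|_s$, $\|\cdot\|_{s*}$, with $\lambda\le s\le1$. Let $\tilde g(\mathbf k)$ have size $\tilde X$ in the dual norm.*

*(a) For each $\mathbf k$, the norm of $J[mg]$ is $\lesssim\lambda^{-3}\gamma^{-3/2}X$, and that of $J[m(\Delta-ih)g]$ is $\lesssim\lambda^{-1}\gamma^{-1/2}X$.*

*(b) $\left|\int_{\mathbf k}\langle J[mg],\tilde g\rangle\right|\lesssim\lambda^{-3}X\tilde X$ and $\left|\int_{\mathbf k}\langle J[m\Delta g],\tilde g\rangle\right|\lesssim\gamma\lambda^{-1}X\tilde X$.*

*(c) If $g_0$ and $\tilde g_0$ are fixed fields and $\Phi$ is a scalar of size $\lambda^3$, then $\int_{\mathbf k}\langle J[m\Phi g_0],\tilde g_0\rangle\to0$ as $\lambda\to0$.*

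*Proof.* Removing from $Y$ the wavevectors far above $\lambda$ does not change $J$. We may therefore assume $|\nabla Y|\lesssim\lambda$ and use Lemma 1(c).

(a) The norm of $J[g]$ is bounded by the $L^1$ norm of the inverse Fourier transform of $g$. By the Cauchy–Schwarz inequality and Plancherel's theorem, this is

$$\lesssim(\gamma\lambda)^{-1}\Big(\int\|(1-\gamma^2\lambda^2\nabla_q^2)g\|^2d^2q\Big)^{1/2}.$$

The function $m$ and its derivatives $(\gamma\lambda\nabla_q)^jm$ are $\lesssim\lambda^{-3}\gamma^{-1}\cdot\gamma/|y+i\gamma|$. For $m(\Delta-ih)$ the corresponding bound is $\lambda^{-1}\cdot\gamma/|y+i\gamma|$. Finally, $\int\gamma^2|y+i\gamma|^{-2}d^2q\lesssim\gamma\lambda^2$ over the support.

(b) Put $\mathbf x=\mathbf R_n-\mathbf x'$ in the definition of $J$, and integrate over $\mathbf k$ first, using Eq. 25. The result has the stated size as a function of $\mathbf q$, uniformly in $\mathbf x'$. Integration by parts in $\mathbf q$ gives the integrable factor $\lambda^2(1+\lambda|\mathbf x'|)^{-3}$.

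(c) By Eqs. 23 and 25, the expression equals

$$\mathbb E\,Y(0)\sum_nM_n\,g_{0,n}^*\cdot\tilde g_{0,n}\,\lambda^2\mathcal K_\lambda(\lambda\mathbf R_n).$$

The kernels $\mathcal K_\lambda$ form a bounded set of Schwartz functions. They have zero integral, because $m$ vanishes near $\mathbf q=0$. By the ergodic theorem, the sum tends to zero in $L^1$. ∎

### Scattering Amplitude

**Lemma 4.** *Let $U_{\mathbf k}=J[m(\Delta-ih)e_{\mathbf k'}]$. As $\lambda\to0$,*

$$\sum_{j=0}^2\Big(\int_0^{2\pi}w\cos j\theta\,d\theta\Big)\,\mathbb E[Y(0)F_{j,\lambda}]=\int_{\mathbf k}\langle U_{\mathbf k},\xi_{\mathbf k}\rangle+o(1).\tag{26}$$

*Proof.* Define

$$W(t)=\int_{\mathbf k}\langle J[m\psi_{\mathbf k'}(t)],\mathcal R_{\mathbf k}(t)\rangle .$$

We show that $W(\lambda^{-2})$ equals each side of Eq. 26 up to $o(1)$.

*Bare waves.* At $t=0$ both waves are plane. A bond with midpoint $\mathbf x_{\rm b}$ contributes

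$$4e^{-i\mathbf q\cdot\mathbf x_{\rm b}}\sin(\mathbf k\cdot\mathbf r/2)\sin(\mathbf k'\cdot\mathbf r/2)\;e_{\mathbf k'}\cdot Ke_{\mathbf k}$$

to their matrix element. Up to a term of size $\lambda^4$, this is

$$\hat\delta_{\rm b}(\mathbf q)\Big[\tau\cos\theta\,(\mathbf k\cdot\mathbf r)(\mathbf k'\cdot\mathbf r)+\kappa\sum_{ij}\epsilon_i(\mathbf k')\epsilon_j(\mathbf k)(\mathbf r\cdot E^i\mathbf r)(\mathbf r\cdot E^j\mathbf r)\Big].$$

By Eq. 25, the omitted term contributes $O(\lambda)$ to $W(0)$. The inertial term $-k^2$ contributes $-k^2\hat\rho\cos\theta$.

*Relaxation.* Differentiating $W$ and using self-adjointness gives

$$\dot W=\int_{\mathbf k}\Big\{\langle J[m\,ik'\Xi_{\mathbf k'}(t)],\mathcal R_{\mathbf k}\rangle+\langle J[m(\mathcal R_{\mathbf k'}+\Delta\psi_{\mathbf k'})],ik\Xi_{\mathbf k}(t)\rangle\Big\}.$$

We insert Eq. 21 and integrate over $0\le t\le\lambda^{-2}$. Lemmas 2 and 3(b) control the four kinds of terms.

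1. The terms with two factors $\Xi$ sum to $-2\int_{\mathbf k}\langle J[mk'\Xi_{\mathbf k'}(t)],k\Xi_{\mathbf k}(t)\rangle$. Extending the time integral to infinity costs $O(\lambda^{1-2\nu})$. By Eq. 23, it produces exactly the softening term in Eq. 4.
2. The terms with $Z$ are $\lesssim s^{3-2\nu}$, which is integrable in $t$ because $\nu<1/2$. At each fixed $t$ they tend to zero by Lemma 3(c). Their integral is $o(1)$ by dominated convergence.
3. The remainder terms are $\lesssim\lambda s^{2-2\nu}$, and their integral is $O(\lambda^{1-2\nu})$.
4. The term with $\Delta$ is $\lesssim\gamma s^{2-\nu}$, and its integral is $O(\gamma\lambda^{-\nu})$.

All errors vanish by Eq. 19. Therefore

$$W(\lambda^{-2})=\mathbb E\,Y(0)\!\int\!\frac{d^2q}{(2\pi)^2}\int_{\mathbf k}m\Big[\sum_{ij}\epsilon_i(\mathbf k')\epsilon_j(\mathbf k)\hat{\mathcal C}^{ij}+\cos\theta\,(\mathbf k\cdot\hat\sigma\mathbf k'-k^2\hat\rho)\Big]+o(1).\tag{27}$$

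Force balance gives $\hat\sigma\mathbf q=0$. In two dimensions this means $\hat\sigma=-2\hat p\,(\mathbb 1-\mathbf q\mathbf q^T/q^2)$.

We now apply Eq. 25. It is exact for the moduli. For $\rho$ and $p$ it leaves a multiplier of size $\gamma/\lambda$ on an area of order $\lambda^2$, which contributes $O(\gamma)$ by (A4).

On the shell, $\mathbf k\cdot\hat\sigma\mathbf k'=-k^2\hat p\,(1+\cos\theta)$ and $2\theta_k+2\theta_{k'}=4\theta_q$ modulo $2\pi$. The bracket in Eq. 27 is then $k^2$ times the amplitude in Eq. 8. This gives the left side of Eq. 26.

*Scattered wave.* Let $t=\lambda^{-2}$ and $T=J[m\psi_{\mathbf k'}]$. Substituting $\psi_{\mathbf k}=f+d$ and using Eq. 12, we obtain the identity

$$\begin{aligned}\langle T,\mathcal R_{\mathbf k}\rangle={}&\langle J[m(\Delta-ih)\psi_{\mathbf k'}],\xi\rangle+\langle J[m\Delta\psi_{\mathbf k'}],ik\phi\rangle\\&+\langle J[m\mathcal R_{\mathbf k'}],d\rangle+(\Omega^2-k^2)\langle T,f\rangle .\end{aligned}$$

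In the first term, replacing $\psi_{\mathbf k'}$ by $e_{\mathbf k'}$ costs $O(\lambda^{1-2\nu}\gamma^{-1/2})$ by Lemma 3(a). The second term integrates over $\mathbf k$ to $O(\gamma\lambda^{-\nu})$ by Lemma 3(b). The third is $O(\lambda^{1-2\nu}\gamma^{-3/2})$ by Eq. 22 and Lemma 3(a).

For the fourth term, Eq. 23 and (A4) give

$$|\langle J[me_{\mathbf k'}],e_{\mathbf k}\rangle|\lesssim\Big(\int m^2d^2q\Big)^{1/2}\lesssim\lambda^{-2}\gamma^{-1/2}.$$

The rest of $\langle T,f\rangle$ is $O(\lambda^{-2-\nu}\gamma^{-3/2})$ by Lemma 3(a). With Lemma 2, the fourth term is also $O(\lambda^{1-2\nu}\gamma^{-3/2})$. All errors vanish by Eq. 19, which leaves the right side of Eq. 26. ∎

### Proof of the Damping Bound

Let $c_0=2\pi$ and $c_1=c_2=\pi$, and fix $\delta>0$. Choose three weights $w_j$, vanishing near $\theta=0$, such that

$$\int w_i\cos j\theta\,d\theta=\sqrt{c_j}\,\delta_{ij},$$

and such that the matrix $\int w_iw_j\,d\theta$ has norm at most $1+\delta$. They are obtained by cutting off $\cos j\theta/\sqrt{c_j}$ near zero and applying a matrix close to the identity.

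Let $\chi$ equal one on $[1,e^\ell]$ and vanish outside $[\frac12,2e^\ell]$. The wavevectors $\mathbf k$ that occur then have measure $\int_{\mathbf k}1\le2\pi(\ell+C_\delta)$, with $C_\delta$ independent of $\ell$.

Let $Y_j(0)$ be $\sqrt{c_j}$ times the value of $F_{j,\lambda}$ clipped to $[-b,b]$, and define $Y_j(\mathbf x)$ by translation. Put

$$Q=\sum_j\mathbb E\,Y_j^2=\sum_jc_j\,\mathbb E\min(F_{j,\lambda}^2,b^2).$$

Apply Lemma 4 to each pair $(w_j,Y_j)$, with multiplier $m_j$, and add the results. Let $U_{\mathbf k}$ now denote the sum of the three test waves. The left side is at least $Q$. The Cauchy–Schwarz inequality and Eq. 20 give

$$Q\le\Big[2\pi(\ell+C_\delta)\,B\,(1+o(1))\int_{\mathbf k}\frac{k^4}h\|U_{\mathbf k}\|^2\Big]^{1/2}+o(1).\tag{28}$$

The field $U_{\mathbf k}$ is a smooth stationary function of position, evaluated at the particles. Its wavevectors are $\lesssim\lambda$, and the kernel bound in Lemma 3(a) gives $|U_{\mathbf k}|\lesssim\lambda^{-1}\gamma^{-1/2}$. Only density fluctuations with $q\lesssim\lambda$ enter its norm, and by (A4) their variance is $O(\lambda^2)$. Hence

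$$\|U_{\mathbf k}\|^2=\mathbb E|U_{\mathbf k}(0)|^2+O(\lambda^{-1}\gamma^{-1}).$$

The error contributes $O(\lambda\gamma^{-2})=o(1)$ to the integral in Eq. 28.

Let $\Sigma_{ij}(d\mathbf q)$ be the non-negative matrix spectral measure of $(Y_0,Y_1,Y_2)$. Its total trace is $Q$, and

$$\mathbb E|U_{\mathbf k}(0)|^2=\sum_{ij}\int m_im_j(\Delta^2+h^2)\,\Sigma_{ij}(d\mathbf q).$$

By Eq. 24, uniformly in $\mathbf q$,

$$\int_{\mathbf k}\frac{k^4}h\,m_im_j(\Delta^2+h^2)=\frac2\pi\,\chi(q/\lambda)^2\int w_iw_j\,d\theta+O(\gamma).$$

The integral in Eq. 28 is therefore at most $(2/\pi)(1+\delta)Q+o(1)$, and so

$$\limsup_{\lambda\to0}Q\le4B(1+\delta)(\ell+C_\delta).$$

The right side does not depend on $b$. By Eq. 6, letting $b\to\infty$ gives

$$\frac\ell2\,(2S_0+S_1+S_2)\le4B(1+\delta)(\ell+C_\delta).$$

We let $\ell\to\infty$ and then $\delta\to0$. Restoring the units gives Eq. 7. ∎

To prove the corollary, choose $\alpha<2/5$ with $2-\alpha<\beta$. Let $\tilde\jmath(y)=\int j(t)\cos(yt)\,dt$ be $1/(1+y^2)$ times a smooth even cutoff between zero and one, equal to one near zero. For small $k$, $\tilde\jmath((\omega+\Omega)/\eta)$ vanishes for all $\omega\ge0$. Hence

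$$P_{\mathbf k}\ge2\int j(t)\cos(\Omega t/\eta)\,C_{\mathbf k}(|t|/\eta)\,dt=1-\frac{\Gamma}{2\eta}\Big[\int j(t)|t|\,dt+o(1)\Big]+O(k^\beta),$$

where the oscillating part is removed by the Riemann–Lebesgue lemma. As the cutoff is widened,

$$\int j(t)|t|\,dt=\frac2\pi\int_0^\infty\frac{1-\tilde\jmath(y)}{y^2}\,dy\to1 .$$

Since $\eta k^\beta=o(k^3)$, we obtain $\limsup\Gamma_{\mathbf k}(\eta)/k^3\le B_3$. The theorem completes the proof. ∎
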